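\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Beyond Data Amplification:\\ Property Estimation That Is Optimal for Every Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data amplification compares a property estimator with one competitor, the empirical estimator. We compare with all competitors. For Shannon entropy over $k$ symbols, we construct an $n$-sample confidence interval that, for every distribution, is as tight as any valid label-invariant interval based on a constant fraction of the samples, up to an additive $\cO(\log(k+n)/\sqrt n)$. The competitor may be designed for that very distribution. The same holds for power sums of order below one and for all operator monotone properties, and an analogous result holds for predicting unseen species at every horizon. All the intervals come from one linear program of Efron--Thisted type.

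We then determine when data can be amplified by a polynomial factor. If the probabilities are drawn from an abundance law with finite moments, entropy can be certified to every fixed accuracy from $k^{1-\Omega(1)}$ samples if and only if the law is determined by its moments. Bounded and gamma laws qualify. For log-normal abundances, order $k/\log k$ samples are necessary.
\end{abstract}

\section{Introduction}

Shannon entropy and several related properties of a distribution over $k$ symbols can be estimated from about $k/\log k$ samples, and the hardest distributions require that many~\cite{vv,wy,jvhw,osw}. This says little about any particular distribution. Hao and Orlitsky~\cite{ho}, building on~\cite{hosw}, gave a guarantee for each one: with $n$ samples, their estimators match the empirical estimator with order $n\log n$ samples.

The empirical estimator, however, can be a weak competitor. If the distribution happens to be uniform on its support, order $k^{2/3}$ samples suffice to verify this approximately~\cite{bc}, whereas the empirical entropy requires order $k$. Two questions remain. Can one estimator be, on every distribution, as good as the best estimator for that distribution? And which distributions allow more than logarithmic amplification?

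We answer the first question affirmatively, up to a constant factor in the sample size and an additive term of parametric order. We tie the second to the Stieltjes moment problem. The guarantees have three notable features.

\paragraph{Arbitrary competitors} The comparison is with every valid method that treats the symbols symmetrically, including methods tuned to the underlying distribution.

\paragraph{No logarithmic loss} The gain of the min-max estimators over the empirical one is a single logarithm, so a comparison that lost logarithmic factors in the sample size could not tell them apart. Ours loses a constant, and the competitor's error appears with coefficient one.

\paragraph{Certified accuracy} The output is a confidence interval that is valid for all distributions. When the distribution is easy, the user can see this from the output.

\bigskip
We now make these statements precise. Let $\Delta_k$, $k\ge2$, be the set of distributions over $[k]$. We use Poisson sampling throughout: ``$n$ samples from $p$'' means independent counts $N_i\sim\Poi(np_i)$. The \emph{profile} of the sample is the sequence $\varphi_j:=|\{i:N_i=j\}|$, $j\ge0$. A property $F$ is \emph{symmetric} if relabeling the symbols does not change it.

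Fix an error probability $\delta\le1/10$. Let $\cQ_n(p)$ be the set of $q\in\Delta_k$ whose $n$-sample profile is within total variation distance $\delta$ of that of $p$. Since samples can be discarded, this set shrinks as $n$ grows. Define
\[
F_n^-(p):=\inf_{q\in\cQ_n(p)}F(q),\qquad F_n^+(p):=\sup_{q\in\cQ_n(p)}F(q),\qquad r_n(F,p):=\sup_{q\in\cQ_n(p)}|F(q)-F(p)|.
\]

These quantities limit every method. Call an interval \emph{valid} if it contains $F(q)$ with probability at least $1-\delta$ under every $q\in\Delta_k$. Under $p$, a valid interval computed from the profile contains any given $F(q)$, $q\in\cQ_n(p)$, with probability at least $1-2\delta$. Hence,
\begin{equation}\label{eq:lower}
\text{with probability at least $1-4\delta$, it contains all of }\big(F_n^-(p),F_n^+(p)\big).
\end{equation}
If the interval also uses the labels, random relabeling shows that~\eqref{eq:lower} holds for some relabeling of $p$. A similar bound applies to point estimators. If a statistic of the profile is within $\eta$ of $F(q)$ with probability at least $3/4$ under every $q$, then
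\begin{equation}\label{eq:transfer}
r_n(F,p)\le2\eta\quad\text{for all }p,
\end{equation}
because for $q\in\cQ_n(p)$ the success events of $p$ and $q$ intersect.

We show that~\eqref{eq:lower} is attained at all distributions simultaneously. There are constants $b,c>0$, depending only on $\delta$, such that the next three theorems hold for all $k\ge 2$ and $n\ge1$. The intervals are explicit functions of the $n$-sample profile and are defined in Section~\ref{sec:est}.

\begin{Theorem}[Shannon entropy]\label{thm:ent}
Let $H(p):=-\sum_ip_i\log p_i$. There is an interval $\hat I$ such that for every $p\in\Delta_k$, with probability at least $1-\delta$,
\[
H(p)\in\hat I\subseteq\big[H^-_{bn}(p)-\varepsilon,\ H^+_{bn}(p)+\varepsilon\big],\qquad \varepsilon:=c\cdot\frac{\log(k+n)}{\sqrt n}.
\]
\end{Theorem}

In particular, every point of $\hat I$ estimates $H(p)$ to within $r_{bn}(H,p)+\varepsilon$. Through~\eqref{eq:transfer}, the interval inherits earlier guarantees. It attains the min-max error $\cO(k/(n\log n)+\log k/\sqrt n)$ of~\cite{wy,jvhw}, up to $\varepsilon$. Also, the analysis in~\cite{ho} estimates the expected $\eta n\log n$-sample empirical entropy, a lower bound on $H$, to within $\cO(\eta)+o(1)$. Applying~\eqref{eq:transfer} to that property shows that the left endpoint of $\hat I$ amplifies the data by order $\log n$.

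Theorem~\ref{thm:ent} follows from a more general result. Call $F(p)=\sum_if(p_i)$ \emph{operator monotone} if
\begin{equation}\label{eq:om}
f(x)=\int_{(0,\infty)}\frac{x}{x+s}\,\rho(ds)
\end{equation}
for a nonnegative measure $\rho$ with $f(1)<\infty$. Up to an affine term, this is Loewner's representation of the continuous operator monotone functions. It includes $x^\alpha$ for $0<\alpha<1$. Let $\kappa:=k+\sqrt{kn}$.

\begin{Theorem}[Operator monotone properties]\label{thm:om}
For every operator monotone $F$ there is an interval $\hat I$ such that for every $p\in\Delta_k$, with probability at least $1-\delta$,
\[
F(p)\in\hat I\subseteq\big[F^-_{bn}(p)-\varepsilon,\ F^+_{bn}(p)+\varepsilon\big],\qquad \varepsilon:=c\cdot\frac{\kappa f(1/\kappa)}{\sqrt n}.
\]
\end{Theorem}

For $n\le k$, the slack is an $\cO(1/\sqrt n)$ fraction of the largest value of $F$. For properties of the unseen symbols, a Lipschitz condition suffices.

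\begin{Theorem}[Unseen symbols]\label{thm:unseen}
Let $f$ be $1$-Lipschitz with $f(0)=0$, and let $U_n(p):=\sum_ie^{-np_i}f(p_i)$. There is an interval $\hat I$ such that for every $p\in\Delta_k$, with probability at least $1-\delta$, it contains $U_n(p)$ and
\[
\sup_{y\in\hat I}|y-U_n(p)|\le r_{bn}(U_{bn},p)+\frac{c}{\sqrt n}.
\]
\end{Theorem}

For $f(x)=(1-e^{-n'x})/n'$, the quantity $n'U_n(p)$ is the expected number of new symbols in $n'$ further samples. Thus at every horizon $n'$, we predict the growth of support coverage as well as any competitor can after its own $bn$ samples.

We turn to the second question. Let $\pi$ be a probability law on $[0,\infty)$ with mean one. Draw $X_1,\dots,X_k$ independently from $\pi$ and set $p_i:=X_i/\sum_lX_l$, taking $p$ uniform if the sum is zero. A law with finite moments of all orders is \emph{determinate} if no other law on $[0,\infty)$ has the same moments, and \emph{indeterminate} otherwise.

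\begin{Theorem}[Limits of amplification]\label{thm:dich}
The following hold with probability at least $1-\delta$ over $p$, for all sufficiently large $k$.
\begin{enumerate}
\item[(a)] If $\pi$ is determinate, then for every $\varepsilon>0$ there is $\gamma>0$ such that $r_{k^{1-\gamma}}(H,p)\le\varepsilon$.
\item[(b)] If $\pi$ is indeterminate, then there is $\varepsilon>0$ such that $r_{k^{1-\gamma}}(H,p)\ge\varepsilon$ for each fixed $\gamma\in(0,1)$.
\item[(c)] If $\sqrt{X_1}$ has a density $\omega$ satisfying Krein's condition $\int_0^\infty\frac{\log\omega(y)}{1+y^2}dy>-\infty$, then for every $C>0$ there is $\varepsilon>0$ such that $r_{Ck/\log k}(H,p)\ge\varepsilon$.
\end{enumerate}
\end{Theorem}

When the moments are finite, $H(p)=\log k-\cO(1)$, so the empirical estimator needs $\Omega(k)$ samples. In case (a), our interval therefore amplifies the data by a polynomial factor without knowing $\pi$. This covers all bounded laws and the gamma laws, which yield Dirichlet-drawn distributions. Case (c) covers log-normal laws and power-law densities proportional to $(x_0+x)^{-\alpha}$. For these, no valid method improves on the logarithmic factor of~\cite{ho} at all accuracies.

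\paragraph{Related work}
Bounding the unseen by a moment problem goes back to Harris~\cite{harris}. Our linear program is a variant of those of Efron and Thisted~\cite{et} and Valiant and Valiant~\cite{vv}; what is new is its analysis. General optimality results~\cite{pv,vvlin,pw} concern the worst case over a class, where both distributions in a lower bound can be chosen freely. Here one of them is prescribed. Our benchmark is a local modulus of continuity in the sense of Cai, Low, and Xia~\cite{clx}, and comparison with label-invariant procedures follows competitive testing~\cite{adjop}. Adar~\cite{adar} gave an instance-optimal estimator of the collision probability. Blanc, Canonne, and Waingarten~\cite{bcw} gave a uniformity tester that is instance-optimal up to polylogarithmic factors, and asked for an instance-optimal tester of high entropy. Theorem~\ref{thm:ent} gives one with a constant factor, provided the competitor's threshold is shifted by $\cO(\varepsilon)$.

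\paragraph{Scope}
We have not optimized $b$ and $c$, and we do not remove the additive terms. The $\ell_1$-distance, also studied in~\cite{ho}, is not covered.

\section{Outline and technique overview}

The expected profile is the moment sequence of the expected histogram of the unseen symbols. Our estimator reports the range of the property over all histograms whose moments agree with the observed profile. It allows the $j$th moment a tolerance that grows exponentially in $j$, so no union bound costs a logarithm. We must then show that these generous tolerances cost only a constant factor in the sample size.

Section~\ref{sec:conc} collects two probabilistic tools. Section~\ref{sec:swap} shows how to turn any feasible histogram into a distribution that $bn$ samples cannot distinguish from $p$. We keep the symbols that the other $(1-b)n$ samples would have revealed, and redraw the rest from the feasible histogram. Reducing the sample size shrinks the $j$th moment by $b^j$, which absorbs the tolerances.

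This construction changes each symbol with a probability that decays with its weight. It therefore need not reproduce the entropy of the feasible histogram, and the two entropies are not even ordered. Section~\ref{sec:compare} removes this obstacle. It shows that the uncertainty in a function of the form~\eqref{eq:om} is monotone in $\rho$, even when the moments are noisy. Section~\ref{sec:est} defines the estimator and proves Theorems~\ref{thm:ent}--\ref{thm:unseen}, and Section~\ref{sec:dich} proves Theorem~\ref{thm:dich}.

Throughout, we use the constants
\[
w_j:=2^j\sqrt{3/\delta},\qquad A:=4(3/\delta)^{3/2},\qquad B:=32A.
\]
Note that $4w_j^3\le A^{j+1}$.

\section{Concentration and Poisson approximation}\label{sec:conc}

\begin{Lemma}\label{lem:cheb}
Let each of $Y_0,Y_1,\dots$ be a sum of independent $[0,1]$-valued variables, and let $y_j:=\EE Y_j$. With probability at least $1-\delta/2$, for all $j$,
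\[
|Y_j-y_j|\le w_j^2(1+\sqrt{Y_j})\le2w_j^3(1+\sqrt{y_j}).
\]
\end{Lemma}
\begin{proof}
We have $\Var(Y_j)\le y_j$ and $\sum_jw_j^{-2}\le\delta/2$. By Chebyshev's inequality, $|Y_j-y_j|\le w_j\sqrt{y_j}$ for all $j$ with the stated probability. This implies $\sqrt{y_j}\le w_j+\sqrt{Y_j}$ and $\sqrt{Y_j}\le\sqrt{y_j}+w_j/2$, and both claims follow.
\end{proof}

The next lemma is a version of Roos's bound~\cite{roos}, which P.~Valiant~\cite{pv} applied to profiles. Its proof uses the Charlier--Parseval method of~\cite{zh}, with complex Gaussian weights as in~\cite{hnw}.

\begin{Lemma}\label{lem:poi}
Let $N_1,\dots,N_k$ be independent nonnegative integer variables with $\PP(N_i=j)=y_{ij}$, and let $\Lambda_j>0$. The total variation distance between their profile $(\varphi_j)_{j\ge1}$ and $\bigotimes_{j\ge1}\Poi(\Lambda_j)$ is at most $2\sqrt\theta$, where
\[
\theta:=\sum_{j\ge1}\frac{(\sum_iy_{ij}-\Lambda_j)^2}{\Lambda_j}+\sum_{j\ge1}\frac{\sum_iy_{ij}^2}{\Lambda_j}.
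\]
\end{Lemma}
\begin{proof}
Call the two sums $\theta_1$ and $\theta_2$. We may assume that $\theta\le1/4$ and, by taking limits, consider finitely many $j$. Let $L$ be the likelihood ratio of the profile to the Poisson law.

The coefficients of $z^l$ in $e^{-\Lambda z}(1+z)^x$ are the Charlier polynomials in $x$. They form an orthogonal basis of $L^2(\Poi(\Lambda))$ with squared norms $\Lambda^l/l!$. Let $z_j$ be independent circular complex Gaussians with $\EE|z_j|^2=1/\Lambda_j$. Their monomials are orthogonal and $\EE|z_j^l|^2=l!/\Lambda_j^l$. Writing $y_i=(y_{ij})_j$, Parseval's identity gives
\[
\EE L^2=\EE_z\Big|e^{-\Lambda\cdot z}\prod_i(1+y_i\cdot z)\Big|^2\le\EE_z\exp\Big(2\,\mathrm{Re}\big[(\textstyle\sum_iy_i-\Lambda)\cdot z\big]+\sum_i|y_i\cdot z|^2\Big),
\]
where we used $|1+u|^2\le e^{2\mathrm{Re}\,u+|u|^2}$. The real part above is Gaussian with variance $\theta_1/2$. The quadratic term is a sum of independent exponential variables whose means add up to $\theta_2$. By the Cauchy--Schwarz inequality,
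\[
\EE L^2\le e^{2\theta_1}(1-2\theta_2)^{-1/2}\le e^{2\theta}\le1+4\theta.
\]
The total variation distance is at most $\frac12\sqrt{\EE L^2-1}$.
\end{proof}

\section{Comparing noisy moment problems}\label{sec:compare}

Fix $p$ and $n\ge1$, and let $\lambda_i:=np_i$. Let $\mu$ be the measure that places mass $e^{-\lambda_i}$ at $\lambda_i$ for each $i\in[k]$. For a measure $\nu$ on $[0,\infty)$, define
\[
m_j(\nu):=\int\frac{\lambda^j}{j!}\,d\nu.
\]
Then $m_j(\mu)=\EE\varphi_j$, so $m_0(\mu)\le k$ and $m_j(\mu)\le n$ for $j\ge1$. Let $d_j:=1+\sqrt{m_j(\mu)}$ and
\[
\cB_A:=\big\{\nu\ge0:\ |m_j(\nu)-m_j(\mu)|\le A^{j+1}d_j\text{ for all }j\ge0\big\},\qquad V_A(g):=\sup_{\nu\in\cB_A}\int g\,d(\nu-\mu).
\]
Define $\cB_B$ and $V_B$ in the same way.

\begin{Lemma}\label{lem:compare}
Let $\tilde\varrho\le\varrho$ be nonnegative measures on $(0,\infty)$. Suppose that $g(\lambda):=\int\frac{\lambda}{\lambda+\sigma}\varrho(d\sigma)$ is finite, and define $\tilde g$ from $\tilde\varrho$ likewise. For either sign,
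\[
V_A(\pm\tilde g)\le V_B(\pm g)+64AB\,d_0\,g(d_1/d_0).
\]
\end{Lemma}

For exactly known moments, such monotonicity follows from Markov--Krein theory~\cite{kn}, because the same quadrature rules are extremal for all $\varrho$. With noise this is no longer available, and we work with the dual polynomial. The factorization below is an elementary case of one for generalized Nevanlinna functions~\cite{dlls}.

We may assume that $\varrho$ has finitely many atoms. Indeed, discard the mass of both measures outside a large compact subinterval of $(0,\infty)$ and round the rest to a fine grid. This preserves $\tilde\varrho\le\varrho$. Since $\lambda/(\lambda+\sigma)\le(1+\lambda)/(1+\sigma)$, it changes $g$ and $\tilde g$ by an arbitrarily small multiple of $1+\lambda$, and $m_0,m_1$ are bounded on $\cB_B$. So let $\varrho$ have masses $\varrho_a>0$ at $\sigma_1<\dots<\sigma_\ell$, and let $\tilde\varrho$ have masses $\tilde\varrho_a\le\varrho_a$ there.

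\subsection{The dual polynomial}

Let $W_j:=j!\,d_j$. For $P(\lambda)=\sum_jP_j\lambda^j$, let $\|P\|_B:=\sum_jB^{j+1}W_j|P_j|$, and similarly for $A$. We claim that for every $\eta>0$ there is a real polynomial $P$ such that
\begin{equation}\label{eq:dual}
u:=P\mp g\ge0\text{ on }[0,\infty),\qquad\int u\,d\mu+\|P\|_B\le V_B(\pm g)+\eta.
\end{equation}

Keep only the constraints $j\le J$ in $\cB_B$. As $J\to\infty$, the optimal value decreases to $V_B(\pm g)$. To see this, note that near-optimal measures form a tight sequence, that each of their moments is eventually bounded, and that $g$ is bounded and continuous. A weak limit therefore lies in $\cB_B$ and attains the limiting value.

For finite $J$, the measure $\mu$ is strictly feasible, so Lagrange multipliers exist. They give a polynomial $P$ for which $\int(\pm g-P)\,d(\nu-\mu)+\|P\|_B$ is at most the optimal value, for every finitely supported $\nu\ge0$. Large point masses show that $u\ge0$, and $\nu=0$ gives~\eqref{eq:dual}.

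\subsection{Factoring the approximation error}

The function $u$ is rational. Its poles are the points $-\sigma_a$, and their residues $\pm\varrho_a\sigma_a$ all have the same sign. Hence $u$ has a zero $-x_a$ with $\sigma_a<x_a<\sigma_{a+1}$ for each $a<\ell$. By interlacing,
\[
S(z):=\frac{\prod_{a<\ell}(z+x_a)}{\prod_{a\le\ell}(z+\sigma_a)}=\sum_a\frac{\tau_a}{z+\sigma_a}\quad\text{with all }\tau_a>0,
\]
and $u/S$ is a polynomial. Define
\[
\tilde S(z):=\sum_a\frac{\tilde\varrho_a}{\varrho_a}\cdot\frac{\tau_a}{z+\sigma_a},\qquad\tilde P:=\frac uS\cdot\tilde S\pm\tilde g.
\]
The residues of the two terms of $\tilde P$ cancel, so $\tilde P$ is a polynomial. On $[0,\infty)$ we have $0\le\tilde S\le S$, and thus $0\le\tilde P\mp\tilde g\le u$. For every $\nu\in\cB_A$, it follows that
\begin{equation}\label{eq:weak}
\pm\int\tilde g\,d(\nu-\mu)\le\int\tilde P\,d(\nu-\mu)+\int(\tilde P\mp\tilde g)\,d\mu\le\|\tilde P\|_A+\int u\,d\mu.
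\end{equation}

\subsection{Bounding the coefficients}

Let $z=Re^{i\vartheta}$ with $|\vartheta|<\pi$, and let $\chi:=\cos(\vartheta/2)=|z+R|/(2R)$. For $\sigma>0$ we have $\mathrm{Re}[e^{-i\vartheta/2}(z+\sigma)]=\chi(R+\sigma)$. Therefore
\[
|z+\sigma|\ge\chi(R+\sigma),\qquad\mathrm{Re}\,\frac{e^{i\vartheta/2}}{z+\sigma}\ge\frac{\chi}{|z+\sigma|}.
\]
The first inequality gives $|g(z)|,|\tilde g(z)|\le g(R)/\chi$, and the second gives $|\tilde S(z)|\le|S(z)|/\chi$. Hence
\[
|(z+R)^2\tilde P(z)|\le4R^2\big(|P(z)|+2g(R)\big).
\]
Apply the maximum principle to the left-hand side, and then Cauchy's estimate on $|z|=R/2$:
\begin{equation}\label{eq:cauchy}
|\tilde P_j|\le16\Big(\frac2R\Big)^j\Big(\max_{|z|=R}|P(z)|+2g(R)\Big).
\end{equation}

We choose $R$ separately for each $j$. The sequence $W_j=j!+(j!\int\lambda^jd\mu)^{1/2}$ is log-convex, since factorials and moment sequences are, and sums and geometric means preserve log-convexity. Thus $Q_j:=W_{j+1}/W_j$ is nondecreasing, and $Q_j^l/W_l\le Q_j^j/W_j$ for all $l$. With $R:=BQ_j$,
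\[
\max_{|z|=R}|P(z)|\le\sum_l|P_l|B^lQ_j^l\le\frac{Q_j^j}{W_j}\cdot\frac{\|P\|_B}{B}.
\]
Concavity gives $g(R)\le(BQ_j/Q_0)g(Q_0)$. In addition, $W_j\le W_0Q_0Q_j^{j-1}$ for all $j\ge0$. Substituting these bounds into~\eqref{eq:cauchy},
\[
W_j|\tilde P_j|\le16\Big(\frac2B\Big)^j\Big(\frac{\|P\|_B}{B}+2B\,W_0\,g(Q_0)\Big).
\]
Multiply by $A^{j+1}$ and sum over $j$. As $B=32A$, $W_0=d_0$, and $Q_0=d_1/d_0$, we obtain
\[
\|\tilde P\|_A\le\|P\|_B+64AB\,d_0\,g(d_1/d_0).
\]
Together with~\eqref{eq:dual} and~\eqref{eq:weak}, this proves Lemma~\ref{lem:compare}.\qed

\section{Constructing indistinguishable distributions}\label{sec:swap}

A measure in $\cB_B$ may have fractional multiplicities and the wrong total probability. The next lemma converts it to a member of $\cQ_{bn}(p)$.

\begin{Lemma}\label{lem:swap}
There is $b\in(0,1/4]$, depending only on $\delta$, with the following property. Let $g$ be locally Lipschitz on $(0,\infty)$, with $g(0)=0$ and
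\begin{equation}\label{eq:growth}
|g(\lambda)|,\ |\lambda g'(\lambda)|\le M\Big(\frac1\kappa+\frac\lambda n\Big).
\end{equation}
Let $G(q):=\sum_ie^{-bnq_i}g(nq_i)$. Then
\[
V_B(g)\le\sup_{q\in\cQ_{bn}(p)}\big(G(q)-G(p)\big)+\cO(M/\sqrt n).
\]
\end{Lemma}

In this section, implicit constants depend on $\delta$ but not on $b$, and we assume $b\le1/(16B^2)$. Fix $\nu\in\cB_B$, and note that
\begin{equation}\label{eq:crude}
m_j(\nu)\le3B^{j+1}(1+m_j(\mu)).
\end{equation}
In particular $V_B(g)=\cO(M)$. As $p\in\cQ_{bn}(p)$, we may assume that $n$ exceeds a large constant.

\subsection{Construction}

Let
\[
\alpha_i:=e^{-(1-b)\lambda_i},\qquad K:=\sum_i\alpha_i=\int e^{b\lambda}d\mu\le k,\qquad K':=\int e^{b\lambda}d\nu.
\]
Since $K=\sum_jb^jm_j(\mu)$, we have $m_j(\mu)\le Kb^{-j}$, and therefore
\[
|K'-K|\le\sum_jb^jB^{j+1}d_j\le2B(1+\sqrt K).
\]
To equalize these masses, set $\eta:=1-K/K'$ if $K'>K$, and $\eta:=0$ otherwise. Let $\nu^\circ$ be $(1-\eta)\nu$ plus an atom of mass $\max\{K-K',0\}$ at zero. Then
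\begin{equation}\label{eq:eta}
\int e^{b\lambda}d\nu^\circ=K,\qquad\eta K'\le4B\sqrt k,\qquad\eta\sqrt K\le4B.
\end{equation}

Independently for each $i$, with probability $\alpha_i$ \emph{redraw} symbol $i$ by giving it a weight $\lambda_i'$ with law $e^{b\lambda}\nu^\circ(d\lambda)/K$. Otherwise set $\lambda_i':=\lambda_i$. Let $Z:=\sum_i\lambda_i'$. We will take $q:=\lambda'/Z$ for a suitable outcome.

For $j\ge1$, define $D_j:=m_j(\nu^\circ)-m_j(\mu)$ and $v_j:=\sum_ie^{-\lambda_i/2}\lambda_i^j/j!$. The inequality $\lambda^j/j!\le2^je^{\lambda/2}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:v}
m_j(\mu)\le v_j\le2^jn,\qquad\binom{2j}{j}m_{2j}(\mu)\le2^jv_j,\qquad m_j(\mu)^2\le2^jKv_j.
\end{equation}
Since $D_j=(1-\eta)(m_j(\nu)-m_j(\mu))-\eta m_j(\mu)$, equations~\eqref{eq:eta} and~\eqref{eq:v} yield
\begin{equation}\label{eq:D}
|D_j|\le5B^{j+1}(1+\sqrt{v_j}),\qquad\eta\,m_1(\nu)=\cO(\sqrt n).
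\end{equation}
Consequently $\EE Z-n=\sum_{j\ge1}jb^{j-1}D_j=\cO(\sqrt n)$. Moreover, by~\eqref{eq:crude},
\begin{equation}\label{eq:Z}
\Var(Z)\le\int\lambda^2e^{b\lambda}\,d(\nu^\circ+\mu)=\sum_{j\ge2}j(j-1)b^{j-2}m_j(\nu^\circ+\mu)=\cO(n).
\end{equation}

\subsection{Bounding the distance between the profiles}

Let $T(\lambda')$ be the total variation distance between the profiles of independent $\Poi(b\lambda_i)$ counts and of independent $\Poi(b\lambda_i')$ counts. We show that
\begin{equation}\label{eq:tv}
\EE\,T(\lambda')=\cO(\sqrt b).
\end{equation}
Lemma~\ref{lem:poi} does not apply directly, since a profile with heavy symbols is far from Poisson. We therefore reveal most of the unchanged symbols, and keep just enough of them hidden to supply Poisson noise.

Give each unchanged symbol the same count in both experiments. Declare it \emph{hidden} with probability one if this count is zero, and with probability $e^{-(1/2-b)\lambda_i}$ otherwise. For $j\ge1$, it is hidden with count $j$ with probability $e^{-\lambda_i/2}(b\lambda_i)^j/j!$. It is hidden with probability at least $e^{-\lambda_i/4}$, so
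\begin{equation}\label{eq:dilute}
\PP(\text{count}=j\mid\text{hidden})\le e^{-\lambda_i/4}\frac{(b\lambda_i)^j}{j!}\le(4b)^j.
\end{equation}

Condition on the redrawn set, the new weights, the hidden set, and the counts of the symbols in neither set. Those symbols contribute the same vector to both profiles. The redrawn and hidden symbols have independent counts. Let $y_{ij}$ and $y_{ij}'$ be their conditional probabilities of count $j$ in the two experiments, and set both to zero for the other symbols. As random variables, these arrays are independent across $i$.

Define the deterministic intensities $\Lambda_j:=b^j+\EE\sum_iy_{ij}$. Since $\alpha_i\le e^{-\lambda_i/2}$,
\[
\Lambda_j=b^j+b^j\sum_i\big(1-\alpha_i+e^{-\lambda_i/2}\big)e^{-\lambda_i/2}\frac{\lambda_i^j}{j!}\ge b^j(1+v_j).
\]
We have $\EE\sum_iy_{ij}'-\Lambda_j=b^j(D_j-1)$. By~\eqref{eq:D}, its square is $\cO((B^2b)^j\Lambda_j)$. Next, by~\eqref{eq:dilute}, \eqref{eq:crude}, and~\eqref{eq:v},
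\[
\Var\Big(\sum_iy_{ij}'\Big)\le\EE\sum_i(y_{ij}')^2\le(4b)^j\Lambda_j+b^{2j}\binom{2j}{j}m_{2j}(\nu)=\cO\big((4B^2b)^j\Lambda_j\big).
\]
Thus the quantity $\theta$ of Lemma~\ref{lem:poi} for the array $y'$ has expectation $\cO(\sum_{j\ge1}(4B^2b)^j)=\cO(b)$. The same calculation, with $\mu$ in place of $\nu$ and $\nu^\circ$, applies to $y$. Both conditional profiles are therefore within expected distance $\cO(\sqrt b)$ of the same Poisson law. Convexity of total variation gives~\eqref{eq:tv}.

\subsection{Bounding the change in the property}

Let $\Psi(\lambda'):=\sum_ie^{-b\lambda_i'}g(\lambda_i')$. By construction, and because $g(0)=0$,
\[
\EE\Psi(\lambda')-G(p)=\int g\,d(\nu^\circ-\mu)=\int g\,d(\nu-\mu)-\eta\int g\,d\nu.
\]
By~\eqref{eq:growth}, \eqref{eq:eta}, \eqref{eq:D}, and $\kappa\ge\sqrt{kn}$, the last term has magnitude at most
\[
M\big(\eta K'/\kappa+\eta\,m_1(\nu)/n\big)=\cO(M/\sqrt n).
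\]
Similarly, using~\eqref{eq:Z},
\[
\Var(\Psi(\lambda'))\le2\int g^2e^{b\lambda}\,d(\nu^\circ+\mu)=\cO(M^2/n).
\]
By the Markov and Chebyshev inequalities, some outcome satisfies all of
\[
T(\lambda')=\cO(\sqrt b),\qquad|Z-n|=\cO(\sqrt n),\qquad\Psi(\lambda')-G(p)\ge\int g\,d(\nu-\mu)-\cO(M/\sqrt n).
\]
Fix this outcome. Since $n$ is large, $|Z-n|\le n/2$, and $q:=\lambda'/Z$ belongs to $\Delta_k$.

The $\Poi(b\lambda_i')$ counts are $bZ$ samples from $q$. The total variation distance between $\Poi(bZ)$ and $\Poi(bn)$ is at most $|\sqrt{bZ}-\sqrt{bn}|=\cO(\sqrt b)$. Hence the $bn$-sample profiles of $p$ and $q$ are within $\cO(\sqrt b)$ of each other. We choose $b$ to make this at most $\delta$, so that $q\in\cQ_{bn}(p)$.

Finally, $G(q)=\Psi(n\lambda'/Z)$. For $t$ between $1$ and $n/Z$, condition~\eqref{eq:growth} gives
\[
\Big|t\frac{d}{dt}\Psi(t\lambda')\Big|\le2M\Big(\frac k\kappa+\frac{tZ}{n}\Big)\le5M.
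\]
Thus $|G(q)-\Psi(\lambda')|\le5M|\log(n/Z)|=\cO(M/\sqrt n)$, which proves Lemma~\ref{lem:swap}.\qed

\section{An instance-optimal estimator}\label{sec:est}

From now on $b$ is the constant of Lemma~\ref{lem:swap}, and implicit constants may depend on it.

\subsection{Estimator construction}

A \emph{histogram} is a nonnegative measure $h$ on $[0,1]$ with $\int dh=k$ and $\int x\,dh=1$. The histogram $h_p$ of $p$ has a unit atom at each $p_i$. Let $\nu_h$ be the image of $e^{-nx}h(dx)$ under $x\mapsto nx$, so that $\nu_{h_p}=\mu$. Given the profile, define
\[
\cH:=\big\{h:\ |m_j(\nu_h)-\varphi_j|\le w_j^2(1+\sqrt{\varphi_j})\text{ for all }j\ge0\big\}.
\]
The constraints are linear in $h$, do not depend on the property, and hold automatically for $j\ge1$ once $4^j\ge n+\sum_iN_i$. If $\cH$ is empty, we output any interval.

By Lemma~\ref{lem:cheb}, the triangle inequality, and $4w_j^3\le A^{j+1}$, with probability at least $1-\delta/2$,
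\begin{equation}\label{eq:good}
h_p\in\cH\qquad\text{and}\qquad\nu_h\in\cB_A\ \text{ for all }h\in\cH.
\end{equation}

\subsection{Proving Theorem~\ref{thm:unseen}}

Let $\hat I$ be the range of $\int e^{-nx}f(x)\,dh$ over $\cH$. Extend $f$ by a constant beyond $1$, and let $g(\lambda):=f(\lambda/n)$. On the event~\eqref{eq:good},
\[
U_n(p)\in\hat I\subseteq\big[U_n(p)-V_A(-g),\ U_n(p)+V_A(g)\big].
\]
Now use $V_A\le V_B$ and apply Lemma~\ref{lem:swap} to $\pm g$, with $M=1$ and $G=\pm U_{bn}$.\qed

\subsection{Bounding the variance of the estimable part}

Let $F$ be operator monotone, and set
\[
M:=\kappa f(1/\kappa)=\int\frac{\rho(ds)}{s+1/\kappa},\qquad f_t(x):=\int e^{-ts}\frac{x}{x+s}\,\rho(ds).
\]
For each sample size $t$, define $E_t$ by
\begin{equation}\label{eq:split}
F(q)=E_t(q)+\sum_ie^{-tq_i}f_t(q_i).
\end{equation}

\begin{Lemma}\label{lem:unb}
For $0<t\le n$, there is a function $\hat E_t$ of the $t$-sample profile that, under every $q\in\Delta_k$, has mean $E_t(q)$ and standard deviation at most $2M/\sqrt t$.
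\end{Lemma}
\begin{proof}
Let $\xi_\sigma(j):=\int_0^1j(1-u)^{j-1}e^{-u\sigma}du$, with $\xi_\sigma(0):=0$. For $N\sim\Poi(\lambda)$,
\[
\EE\,\xi_\sigma(N)=\int_0^1\lambda e^{-u(\lambda+\sigma)}du=\big(1-e^{-\lambda-\sigma}\big)\frac{\lambda}{\lambda+\sigma}.
\]
Hence $\hat E_t:=\int\sum_i\xi_{ts}(N_i)\,\rho(ds)$ is unbiased.

Clearly $0\le\xi_\sigma\le1$ and $\xi_\sigma(1)\le1/\sigma$. For $j\ge1$, integration by parts gives
\[
\xi_\sigma(j+1)-\xi_\sigma(j)=\sigma\int_0^1u(1-u)^je^{-u\sigma}du\in[0,1/\sigma].
\]
So $\Var(\xi_{ts}(N_i))\le\min\{1,q_i/(ts^2)\}$. The standard deviation of $\sum_i\xi_{ts}(N_i)$ is then at most
\[
\frac{\min\{\sqrt{kt},1/s\}}{\sqrt t}\le\frac{2}{\sqrt t\,(s+1/\kappa)}.
\]
Minkowski's inequality completes the proof.
\end{proof}

The next lemma combines our three bounds.

\begin{Lemma}\label{lem:main}
Let $0\le\tilde\rho(ds)\le e^{-bns}\rho(ds)$ and $\tilde g(\lambda):=\int\frac{\lambda}{\lambda+ns}\tilde\rho(ds)$. For either sign,
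\[
V_A(\pm\tilde g)\le\sup_{q\in\cQ_{bn}(p)}\pm\big(F(q)-F(p)\big)+\cO(M/\sqrt n).
\]
\end{Lemma}
\begin{proof}
Let $g(\lambda):=f_{bn}(\lambda/n)$. Both $f$ and $g$ are concave, nondecreasing, and zero at zero. Therefore
\[
0\le\lambda g'(\lambda)\le g(\lambda)\le f(\lambda/n)\le M(1/\kappa+\lambda/n).
\]
Since $d_0\le2\sqrt k$ and $d_1\le2\sqrt n$, this gives $d_0\,g(d_1/d_0)\le4M/\sqrt n$. By Lemma~\ref{lem:compare},
\[
V_A(\pm\tilde g)\le V_B(\pm g)+\cO(M/\sqrt n).
\]
Apply Lemma~\ref{lem:swap} to $\pm g$. By~\eqref{eq:split}, the property in that lemma is $G=\pm(F-E_{bn})$. Finally, Lemma~\ref{lem:unb}, Chebyshev's inequality, and~\eqref{eq:transfer} show that $|E_{bn}(q)-E_{bn}(p)|\le8M/\sqrt{bn}$ for all $q\in\cQ_{bn}(p)$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:ent} and~\ref{thm:om}}

Let $\eta:=M\sqrt{8/(\delta n)}$, and define
\[
\hat I:=\Big[\hat E_n+\inf_{h\in\cH}\int e^{-nx}f_n\,dh-\eta,\ \ \hat E_n+\sup_{h\in\cH}\int e^{-nx}f_n\,dh+\eta\Big].
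\]
With probability at least $1-\delta$, both~\eqref{eq:good} and $|\hat E_n-E_n(p)|\le\eta$ hold. Let $\tilde g(\lambda):=f_n(\lambda/n)$. On this event,~\eqref{eq:split} gives
\[
F(p)\in\hat I\subseteq\big[F(p)-V_A(-\tilde g)-2\eta,\ F(p)+V_A(\tilde g)+2\eta\big].
\]
Since $e^{-ns}\le e^{-bns}$, Lemma~\ref{lem:main} applies and proves Theorem~\ref{thm:om}.

For entropy, let $\rho$ be Lebesgue measure on $(0,n]$. Then
\[
f(x)=x\log(1+n/x)=-x\log x+x\log n+x\log(1+x/n),
\]
so $0\le F(q)-\log n-H(q)\le1/n$ for all $q$. Also $M=\log(1+n\kappa)=\cO(\log(k+n))$. Shifting $\hat I$ by $-\log n$ and extending it by $1/n$ on each side proves Theorem~\ref{thm:ent}.\qed

\section{Determining the limits of amplification}\label{sec:dich}

We now prove Theorem~\ref{thm:dich}. All limits are as $k\to\infty$.

\subsection{Determinate laws}

For $q\in\Delta_k$, let $\pi_q$ be the empirical law of $kq_1,\dots,kq_k$. Then $H(q)=\log k-\int x\log x\,d\pi_q$, and the $j$th moment of $\pi_q$ is $k^{j-1}\sum_iq_i^j$.

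Given $\varepsilon$, there are $J$ and $\eta>0$ such that any law $\pi'$ on $[0,\infty)$ whose first $J$ moments are within $\eta$ of those of $\pi$ satisfies $|\int x\log x\,d(\pi'-\pi)|\le\varepsilon/2$. Otherwise some sequence of violating laws would have all its moments converging to those of $\pi$. By determinacy it would converge weakly to $\pi$, with $x\log x$ uniformly integrable, a contradiction.

Take $n=k^{1-\gamma}$ with $0<\gamma<1/J$. Following~\cite{aost}, for $j\le J$ consider $\sum_iN_i(N_i-1)\cdots(N_i-j+1)$. Under any $q\in\Delta_k$, its mean is $a:=\sum_i(nq_i)^j\ge n^j/k^{j-1}\to\infty$. Its variance is at most a constant, depending on $j$, times
\[
\sum_{l=1}^j\sum_i(nq_i)^{2j-l}\le\sum_{l=1}^ja^{2-l/j}=o(a^2).
\]
The statistic thus has vanishing relative error, uniformly in $q$. As in~\eqref{eq:transfer}, the first $J$ moments of $\pi_q$ and $\pi_p$ agree up to factors $1+o(1)$, uniformly over $q\in\cQ_n(p)$. By the law of large numbers, the moments of $\pi_p$ converge in probability to those of $\pi$. This proves (a).

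\subsection{A criterion for hardness}

\begin{Lemma}\label{lem:hard}
For every probability law $\pi'\ne\pi$ on $[0,\infty)$ there is $\varepsilon>0$ with the following property. Suppose that $t=t_k\to\infty$, that $t\le\sqrt k$, and that for large $k$,
\begin{equation}\label{eq:flat}
\Big|\int e^{-(1-z)x/t}\,d(\pi'-\pi)\Big|\le\frac1k\qquad\text{for all complex $z$ with }|z|=\frac12.
\end{equation}
Then for large $k$, with probability at least $1-\delta$, we have $r_{bk/(2t)}(H,p)\ge\varepsilon$.
\end{Lemma}
\begin{proof}
The Stieltjes transform determines a law. So there is a compact interval $I\subset(0,\infty)$ such that the bounded function $\psi(x):=\frac12\int_I\frac{x}{x+s}ds$ satisfies $4\varepsilon:=|\int\psi\,d(\pi'-\pi)|>0$.

Let $L:=\sum_iX_i$, so that $L/k\to1$ in probability. Lemma~\ref{lem:main} holds for every $p$ and $n\ge1$, so we may use it with $n:=L/t$, for which $\lambda_i=X_i/t$. Let $\nu$ and $\nu'$ be the images of $ke^{-x/t}\pi(dx)$ and $ke^{-x/t}\pi'(dx)$ under $x\mapsto x/t$.

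Each $m_j(\mu)$ is a sum of independent $[0,1]$-valued variables and has mean $m_j(\nu)$. By Lemma~\ref{lem:cheb}, with probability at least $1-\delta/2$, we have $|m_j(\nu)-m_j(\mu)|\le w_j^2d_j$ for all $j$. By~\eqref{eq:flat} and Cauchy's estimate, $|m_j(\nu')-m_j(\nu)|\le2^j$. Hence both $\nu$ and $\nu'$ lie in $\cB_A$.

Let $\rho$ be Lebesgue measure on $(0,n]$, and let $\tilde\rho$ be half of Lebesgue measure on $I/L$. On that interval $ns=\cO(1/t)$, so $\tilde\rho\le e^{-bns}\rho$ with probability tending to one. The corresponding function is $\tilde g(\lambda)=\psi(t\lambda)/L$, and Lemma~\ref{lem:main} gives
\[
\frac kL\Big|\int e^{-x/t}\psi\,d(\pi'-\pi)\Big|=\Big|\int\tilde g\,d(\nu'-\nu)\Big|\le V_A(\tilde g)+V_A(-\tilde g)\le2r_{bn}(H,p)+o(1).
\]
The left-hand side tends to $4\varepsilon$ in probability, and $bn\ge bk/(2t)$ with probability tending to one.
\end{proof}

\subsection{Indeterminate laws and Krein's condition}

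For (b), let $\pi'\ne\pi$ have the same moments as $\pi$, and let $t:=k^{\gamma/2}$. Since $\mathrm{Re}(1-z)>0$, Taylor's theorem bounds the integral in~\eqref{eq:flat} by $\cO(t^{-J})$ for every fixed $J$. Thus~\eqref{eq:flat} holds, and $bk/(2t)\ge k^{1-\gamma}$ for large $k$. The constant $\varepsilon$ depends only on $\pi$ and $\pi'$, which proves (b).

For (c), we use the construction behind Krein's indeterminacy criterion~\cite{akh}. The function $\omega(|y|)$ is integrable and has a finite logarithmic integral. It is therefore the boundary modulus of an outer function $\Omega$ in the Hardy space $H^1$ of the upper half-plane~\cite[Chapter~II]{garnett}. Since the modulus is even, we may take $\Omega(-y)=\overline{\Omega(y)}$. Let
\[
\tau:=4\sqrt{C/b},\qquad t:=\frac{b\log k}{2C},\qquad\omega'(y):=\omega(y)+\mathrm{Re}\big[\Omega(y)e^{i\tau y}\big]\ge0.
\]
A nonzero $H^1$ function has integral zero over the real line, and its real part there is not almost everywhere zero. The real part above is even, so $\omega'$ is a probability density on $(0,\infty)$ different from $\omega$. Let $\pi'$ be its image under $y\mapsto y^2$.

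Let $\zeta:=1-z$ with $|z|=1/2$. Then $|\zeta|^2\le2\,\mathrm{Re}\,\zeta$, and completing the square gives $\mathrm{Re}[\zeta(y+iv)^2]\ge-2v^2$ for real $y,v$. Shifting the contour to height $v:=\tau t/4$ and using $\|\Omega\|_{H^1}=2$,
\[
\Big|\int e^{-\zeta x/t}\,d(\pi'-\pi)\Big|=\frac12\Big|\int_{\mathbb R}e^{-\zeta y^2/t}\,\Omega(y)e^{i\tau y}\,dy\Big|\le e^{2v^2/t-\tau v}=e^{-\tau^2t/8}=\frac1k.
\]
Since $bk/(2t)=Ck/\log k$, Lemma~\ref{lem:hard} proves (c).\qed

\end{document}
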